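# The degenerate affine Hecke algebra in arbitrary complex rank: simple objects and decomposition numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathew proved that, for transcendental $t$, every simple finite-length representation of the degenerate affine Hecke algebra of rank $t$ is a quotient of an induced object, and that induced objects are generically simple. For every $t\in\mathbb C$ we classify these simple objects bijectively, compute all composition multiplicities of induced objects, and determine exactly which induced objects are simple. For $t\notin\mathbb Z_{\ge0}$ we also classify the simple objects without any finiteness assumption.

## 1. Introduction

### 1.1. The categories

Write $\mathbb N=\{0,1,2,\dots\}$. The degenerate affine Hecke algebra $\mathcal H_n$ is generated by $S_n$ and commuting elements $x_1,\dots,x_n$, with $s_ix_{i+1}=x_is_i+1$ and $s_ix_j=x_js_i$ for $j\ne i,i+1$. In terms of
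$$y_i=x_i+\tfrac12\sum_{j>i}(i\,j)-\tfrac12\sum_{j<i}(i\,j),$$
the relations are
$$\sigma y_i\sigma^{-1}=y_{\sigma(i)},\qquad [y_i,y_j]=\tfrac14\sum_{k\ne i,j}\big((i\,j\,k)-(j\,i\,k)\big)\quad(i\neq j).\tag{1}$$

For $t\in\mathbb C\setminus\mathbb N$, let $\mathcal D_t$ be Deligne's semisimple category $\mathrm{Rep}(S_t)$. For $t\in\mathbb N$, let $\mathcal D_t$ be the abelian envelope of $\mathrm{Rep}(S_t)$ [D, CO]. Objects of $\mathcal D_t$ have finite length. Let $\mathfrak h$ be the permutation object, and let $X_\lambda$ be the simple object attached to a partition $\lambda$.

Following Etingof [E] and Mathew [M], let $\mathcal C_t$ be the category of objects $M\in\mathcal D_t$ with a morphism $y:\mathfrak h\otimes M\to M$ satisfying the interpolation of (1). For $t\notin\mathbb N$ this is Mathew's $\mathrm{Rep}(\mathcal H_t)$. Allowing $M$ to be an ind-object gives Etingof's original category $\widehat{\mathcal C}_t$.

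### 1.2. Previous results

The main theorem of [M, §4.5] says that, for **transcendental** $t$:

* every simple object of $\mathcal C_t$ is a quotient of an object induced from a character of $\mathcal H_{t-l}\otimes\mathcal H_{l_2}\otimes\dots\otimes\mathcal H_{l_k}$, where $l=\sum l_i$;
* the characters that induce reducibly lie in some finite union of hypersurfaces.

It does not parametrize the simple objects or identify the hypersurfaces. Ind-objects are left in [M, §2.3] as a direction for further work.

Harman [H], extending an idea of Deligne, later realized $\mathcal D_t$ for all $t$ as a limit of modular representation categories. This has been used in other classification problems, for example for Yangians [Ka]. For $\mathcal C_t$, I know of no published strengthening of Mathew's theorem.

### 1.3. New results

A *segment* is a nonempty word $[c,e]=(c,c+1,\dots,e)$. A *multisegment* $\mathfrak m$ is a finite multiset of segments, possibly empty. Write $|\mathfrak m|$ for its total length and $\lambda(\mathfrak m)$ for the partition formed by the lengths of its segments.

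For complex segments, $[c,e]$ *precedes* $[c',e']$, written $[c,e]\prec[c',e']$, if $c'-c\in\mathbb Z$, $c<c'\le e+1$ and $e<e'$. Two segments are *linked* if one precedes the other. A sequence of segments is *standard* if no term precedes a later term.

A **label** is a pair $\xi=(a,\mathfrak m)$, where $a\in\mathbb C$ and $\mathfrak m$ is a complex multisegment. Its *long segment* is the formal segment
$$\Lambda=[a,b],\qquad b=a+t-|\mathfrak m|-1,$$
of length $t-|\mathfrak m|$. For an ordinary segment $\Delta$, declare
$$\Delta\prec\Lambda\iff a-1\in\Delta,\qquad \Lambda\prec\Delta\iff b+1\in\Delta.$$
Each ordering of $\Lambda+\mathfrak m$ defines an induced object $M_t(\xi)\in\mathcal C_t$ (§2.3). Its composition factors do not depend on the ordering. Mathew's objects are those with $\Lambda$ first.

**Theorem A.** *Let $t\in\mathbb C$ be arbitrary.*

1. *Exactly one composition factor $L_t(\xi)$ of $M_t(\xi)$ has $X_{\lambda(\mathfrak m)}$ as a constituent. The map $\xi\mapsto L_t(\xi)$ is a bijection from labels to isomorphism classes of simple objects of $\mathcal C_t$.*
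2. *Every simple object is a quotient of an induced object whose long segment comes first.*
3. *For a standard ordering, $M_t(\xi)$ has simple head $L_t(\xi)$. All labels admit standard orderings if and only if $t\notin\mathbb N$.*

For complex multisegments, let $\mu(\mathfrak n,\mathfrak n')=[M(\mathfrak n):L(\mathfrak n')]$ be the classical multiplicity of a simple module in a standard module. These numbers are values at $1$ of type $A$ Kazhdan–Lusztig polynomials [CG, S].

**Theorem B.** *Let $t\in\mathbb C$ be arbitrary. Let $\xi=(a,\mathfrak m)$ and $\eta=(a',\mathfrak m')$ have long segments $[a,b]$ and $[a',b']$.*

1. *If $a'-a\notin\mathbb Z$, then $[M_t(\xi):L_t(\eta)]=0$. Otherwise choose $A\in a+\mathbb Z$ and $B\in b+\mathbb Z$ so that $a,b,a',b'$ and all letters of $\mathfrak m,\mathfrak m'$ have real part strictly between $\operatorname{Re}B$ and $\operatorname{Re}A$, with $\operatorname{Re}B<\operatorname{Re}A$. Then*
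$$[M_t(\xi):L_t(\eta)]=\mu\big(\mathfrak m+[a,A]+[B,b],\ \ \mathfrak m'+[a',A]+[B,b']\big).$$
2. *$M_t(\xi)$ is simple if and only if no two segments of $\mathfrak m$ are linked and no segment of $\mathfrak m$ contains $a-1$ or $b+1$.*

Thus the long segment behaves like two rays, $[a,+\infty)$ and $(-\infty,b]$. The reducibility locus is an explicit finite union of hyperplanes. The decomposition numbers show no degeneration at rational or algebraic non-integer $t$.

For example, let $\mathfrak m=[c,c]$, so that the underlying object is $\mathfrak h$. Then $M_t(\xi)$ is reducible exactly when $c=a-1$ or $c=a+t-1$. At these points it has length $2$ if $t\ne0$, and length $3$ if $t=0$.

For the last theorem, let $E_k\in\mathcal D_t$ interpolate $\mathbb C[S_n/S_{n-k}]$, and put $Z=\mathbb C[u_1,u_2,\dots]$. For $M\in\widehat{\mathcal C}_t$, the space $\mathrm{Hom}(E_k,M)$ interpolates the $S_{n-k}$-invariants. It is a $Z\otimes\mathcal H_k$-module, with $u_j$ interpolating $x_{k+1}^j+\dots+x_n^j$ (§6).

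**Theorem C.** *Let $t\notin\mathbb N$. For a simple $L\in\widehat{\mathcal C}_t$, let $k$ be minimal with $\mathrm{Hom}(E_k,L)\ne0$. Then $\mathrm{Hom}(E_k,L)\cong\theta\boxtimes L(\mathfrak m)$ for a character $\theta:Z\to\mathbb C$ and a multisegment $\mathfrak m$ with $|\mathfrak m|=k$. The map $L\mapsto(\theta,\mathfrak m)$ is a bijection from isomorphism classes of simple objects of $\widehat{\mathcal C}_t$ onto the set of all pairs consisting of a character of $Z$ and a multisegment.*

The labels in Theorems A and C are different: the first uses the largest $S_t$-types, and the second the smallest.

Harman's theorem turns Theorems A and B into questions about $\mathcal H_n$ in characteristic $p$, where $n$ may be comparable to $p$ or exceed it. The Kazhdan–Lusztig formula is not available in that range. The main step is to cut the long segment into pieces, reducing the problem to a rank independent of $n$ and $p$.

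## 2. Background

### 2.1. Finite rank

Let $F$ be algebraically closed of characteristic different from $2$. In §§2–5, modules over $\mathcal H_n$ are finite-dimensional.

A module is the direct sum of its generalized eigenspaces $V_w$ for $x_1,\dots,x_n$, indexed by words $w\in F^n$. Its character is $\operatorname{ch}V=\sum_w(\dim V_w)\,w$. All weights of a simple module have the same multiset of letters, called its *content*.

A segment over $F$ is a word $(c,c+1,\dots,c+l-1)$. In positive characteristic its letters may repeat. It defines a one-dimensional $\mathcal H_l$-module of that weight, on which $S_l$ acts trivially. Write $\times$ for parabolic induction. For a sequence of segments put $M(\underline\Delta)=\Delta_1\times\dots\times\Delta_k$. When only composition factors matter, we write $M(\mathfrak n)$ for the underlying multisegment $\mathfrak n$.

We use the following known results.

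**(F1)** [Kl, Chapters 3–5]. Induction is exact and corresponds to the shuffle product of characters. The characters of simple modules are linearly independent.

**(F2)** [J]. As an $S_n$-module, $M(\mathfrak n)$ is the Young permutation module $M^{\lambda(\mathfrak n)}$. Every composition factor $D^\rho$ of $M^\lambda$ has $\rho\trianglerighteq\lambda$. If $\lambda$ is $p$-regular, then $D^\lambda$ occurs exactly once.

**(F3)** [Ro, §3.2.6], [BK, §3]. Give $F$ the quiver structure $i\to i+1$. Then $\mathcal H_n$-modules of content $\alpha$ are the same as modules over the Khovanov–Lauda–Rouquier algebra $R_\alpha$ on which the dots are nilpotent. This algebra has generators $e(w)$, dots $z_r$, and crossings $\psi_r$. The element $e(w)$ projects onto $V_w$. On $V_w$ we have
$$z_r=x_r-w_r,\qquad \psi_r=(s_r+f)g,$$
for power series $f,g$ in $z_r,z_{r+1}$, with $g$ invertible. Also $\psi_rV_w\subseteq V_{s_rw}$.

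Only two of the defining relations depend on the arrows of the quiver:

* On $V_w$, the operator $\psi_r^2$ is $0$ if $w_r=w_{r+1}$, is $\pm(z_r-z_{r+1})$ if these letters are adjacent, and is $1$ otherwise.
* The braid relation for $\psi_r,\psi_{r+1}$ has a correction $\pm1$ exactly when $w_r=w_{r+2}$ is adjacent to $w_{r+1}$.

For any quiver, the algebra is spanned by the elements $\psi_\sigma z^me(w)$, where $\psi_\sigma$ is the product along a reduced expression of $\sigma\in S_n$ [KL, Theorem 2.5].

If $w$ is the concatenation of $\underline\Delta$, Frobenius reciprocity gives
$$\mathrm{Hom}(M(\underline\Delta),V)=\left\{v\in V_w:\ \begin{array}{l}z_rv=0\text{ for all }r,\\ \psi_rv=0\text{ if positions }r,r+1\text{ lie in one segment}\end{array}\right\}.\tag{2}$$
Indeed, these conditions say that $Fv$ is stable under the parabolic subalgebra. Its weight then forces the Young subgroup to act trivially.

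**(F4)** [KR, Theorem 7.2 and the type $A$ case of §8]. Suppose the support of $\alpha$ is a disjoint union of paths, identified with a full subquiver of $\mathbb Z$. In any characteristic, the simple modules of content $\alpha$ are indexed by multisegments $\mathfrak n$ of content $\alpha$. The module $L^F(\mathfrak n)$ is a composition factor of $M(\mathfrak n)$. It has a weight $w(\mathfrak n)$ obtained by concatenating the segments of $\mathfrak n$ with weakly decreasing first letters.

**(F5)** Over $\mathbb C$ we use Zelevinsky's theory [Z, 6.1, 7.1, 8.5], transported to $\mathcal H_n$ by [Lu]; see also [S]. An *elementary operation* replaces two linked segments by their union and intersection, omitting an empty intersection. Write $\mathfrak n'\le\mathfrak n$ if $\mathfrak n'$ is obtained from $\mathfrak n$ by a sequence of such operations.

* (a) For any standard ordering, $M(\mathfrak n)$ has simple head $L(\mathfrak n)$, depending only on $\mathfrak n$. This parametrizes the simple modules.
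* (b) $\mu(\mathfrak n,\mathfrak n')\ne0$ if and only if $\mathfrak n'\le\mathfrak n$, and $\mu(\mathfrak n,\mathfrak n)=1$.
* (c) If no segment of $\mathfrak n$ is linked to a segment of $\mathfrak n'$, then $L(\mathfrak n)\times L(\mathfrak n')\cong L(\mathfrak n+\mathfrak n')$.

### 2.2. Ultraproducts

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. "Almost all $\nu$" means all $\nu$ in some member of $\mathcal U$. Choose integers $n_\nu\to\infty$ and odd primes $p_\nu\to\infty$ as follows.

* If $t$ is transcendental, take $n_\nu=\nu$ and $p_\nu>2^\nu$.
* If $t\notin\mathbb N$ is algebraic with minimal polynomial $q\in\mathbb Z[T]$, take $0\le n_\nu<p_\nu$ with $p_\nu\mid q(n_\nu)$. Infinitely many primes divide values of $q$. Moreover $n_\nu\to\infty$, because $q$ has no root in $\mathbb N$.
* If $t\in\mathbb N$, take $n_\nu=p_\nu+t$.

Put $F_\nu=\overline{\mathbb F}_{p_\nu}$. The field $\prod_{\mathcal U}F_\nu$ is algebraically closed, of characteristic zero, and of cardinality continuum. In the three cases, the element $(n_\nu)$ is respectively transcendental, a root of $q$, or equal to $t$. We may therefore identify this field with $\mathbb C$ so that $(n_\nu)=t$.

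We usually omit $\nu$ from $n,p,F$, and use the same letter for a complex number and its components.

**Harman's theorem** [H, Theorem 1.1]. *The tensor category $\mathcal D_t$ is equivalent to the category of sequences $(M_\nu)$ of $F_\nu S_{n_\nu}$-modules that are subquotients of $((F_\nu^{n_\nu})^{\otimes k})^{\oplus k}$ for some fixed $k$. Its morphism spaces are the ultraproducts of the morphism spaces.*

Here $X_\lambda=(D^{\lambda[n]})_\nu$, where $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$.

The interpolation of (1) holds for $y=(y_\nu)$ exactly when (1) holds for almost all $\nu$. Thus $\mathcal C_t$ consists of sequences of $\mathcal H_n$-modules satisfying the same bound over $S_n$. The bound passes to submodules, so an object is simple if and only if almost all its components are simple. A composition series in $\mathcal C_t$ therefore gives composition series of almost all components.

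We also use transfer in a **fixed** rank $m$. A complex $\mathcal H_m$-module $N$ is given by finitely many matrices, so it is an ultraproduct of modules $N_\nu$ of the same dimension. By Łoś's theorem, for any finite collection of such modules, the following pass to almost all components: simplicity, isomorphism and non-isomorphism, characters, composition multiplicities, and dimensions of Hom spaces.

### 2.3. Induced objects

Given a label and an ordering of $\Lambda+\mathfrak m$, interpret $\Lambda$ over $F$ as the segment of length $n-|\mathfrak m|$ starting at $a$. The resulting modules $M(\underline\Delta)$ restrict to $M^{\lambda(\mathfrak m)[n]}$. They therefore define an object $M_t(\xi)\in\mathcal C_t$.

This is the usual interpolated induced object. Indeed, if $\Delta_j$ starts at $c_j$, then $M(\underline\Delta)$ has a basis $v_f$ indexed by functions $f:\{1,\dots,n\}\to\{1,\dots,k\}$ with $|f^{-1}(j)|=|\Delta_j|$. In this basis,
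$$y_iv_f=c_{f(i)}v_f+\tfrac12\sum_{j\ne i}\pm\,v_{f\circ(i\,j)},$$
with sign $+$ exactly when $f(j)\ge f(i)$. This is a combination of partition diagrams with coefficients polynomial in $n$ and the $c_j$. In particular, $M_t(\xi)$ is independent of the choices in §2.2.

## 3. Two lemmas in characteristic $p$

### 3.1. Gluing simple modules

Let $\alpha$ be a content of size $n$, and partition its support into subsets $C_0,\dots,C_s$, called *cells*. A *bridge* is an arrow $i\to i+1$ joining two different cells. Assume:

$$\text{each end of each bridge occurs exactly once in }\alpha.\tag{3}$$

Call a word of content $\alpha$ *admissible* if, for every bridge $i\to i+1$, the letter $i$ occurs before $i+1$.

The following lemma is in the spirit of comparisons of KLR algebras for different quivers, such as [Mk]. We prove it directly.

**Lemma 1.** *Let $N_j$ be a simple module of content $\alpha|_{C_j}$, for $0\le j\le s$. There is an $\mathcal H_n$-module $G=G(N_0,\dots,N_s)$ with these properties.*

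1. *$\operatorname{ch}G$ is obtained from the shuffle product of the $\operatorname{ch}N_j$ by deleting the inadmissible words.*
2. *$G$ is zero or simple. If it is nonzero, it determines every $N_j$ up to isomorphism.*
3. *Suppose the concatenation of $\underline\Delta$ is admissible. Cut its segments at the bridges, and let $\underline\Delta^j$ be the sequence of pieces lying in $C_j$. Then*
$$\mathrm{Hom}(M(\underline\Delta),G)\cong\bigotimes_j\mathrm{Hom}(M(\underline\Delta^j),N_j).$$

*Proof.* Let $R'$ be the KLR algebra of content $\alpha$ for the quiver with the bridges deleted. Denote its crossings by $\psi'_r$. Put
$$N=\bigoplus_w\ \bigotimes_j(N_j)_{w|_{C_j}},$$
where $w$ runs over all words of content $\alpha$, and $w|_{C_j}$ is the subword of letters in $C_j$.

Let dots, and crossings of two letters in one cell, act on the corresponding tensor factor. Let a crossing of letters in different cells act by the identity map $N_w\to N_{s_rw}$. No arrows join different cells, so each relation of $R'$ is either immediate or is a relation in one $N_j$. Thus $N$ is an $R'$-module.

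The sum of the weight spaces in which the cells occur in the order $C_0,\dots,C_s$ is $N_0\boxtimes\dots\boxtimes N_s$. This is a simple module for the tensor product of the cell algebras. Every weight space can be moved into it by invertible crossings. Hence $N$ is simple and determines the $N_j$.

If a letter occurs once in $\alpha$, the dot on that letter, summed over all words, is central in $R'$. It is nilpotent on $N$, so it acts by zero. By (3), this applies to both ends of every bridge.

Let $\varepsilon$ be the sum of the $e(w)$ over admissible words. Put $G=\varepsilon N$, keep the actions of the dots and idempotents, and define $\psi_r=\varepsilon\psi'_r\varepsilon$.

A reduced expression crosses each pair of positions at most once. So once it reverses the two ends of a bridge, they stay reversed. For every reduced expression we therefore have
$$\psi_{r_1}\cdots\psi_{r_l}=\varepsilon\,\psi'_{r_1}\cdots\psi'_{r_l}\,\varepsilon\quad\text{on }G.\tag{4}$$

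We check the relations of $R_\alpha$.

* Relations involving at most one crossing in each term follow from those of $R'$, because $\varepsilon$ commutes with dots and idempotents.
* Distant crossings commute by (4).
* The braid relations follow from (4). Their corrections are the same for the two quivers, since a letter $w_r=w_{r+2}$ cannot be an end of a bridge.
* If $w$ is admissible and $(w_r,w_{r+1})$ is not a bridge, then $s_rw$ is admissible and the quadratic relation is unchanged.
* If $(w_r,w_{r+1})$ is a bridge, then $\psi_r$, $z_r$ and $z_{r+1}$ all vanish on $G_w$. The quadratic relation again holds.

So $G$ is an $\mathcal H_n$-module by (F3), and (1) of the lemma holds.

By (4) and the spanning statement in (F3), the algebras $R_\alpha$ and $\varepsilon R'\varepsilon$ have the same submodules in $G$. They also have the same homomorphisms between modules of this form. The functor $N\mapsto\varepsilon N$ sends simple modules to simple modules or zero, and distinguishes the simple modules that it does not kill. This proves (2) of the lemma.

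For the last assertion, apply formula (2) of §2.1. Crossings at bridges vanish automatically. The remaining conditions are exactly the conditions for the $\underline\Delta^j$, imposed on the separate tensor factors. ∎

### 3.2. Finding a long segment

In characteristic zero, the next lemma is due to Zelevinsky and Rogawski; see [S, §2.3].

**Lemma 2.** *If $n<p$, then $L^F(\mathfrak n)$ contains the Specht module $S^{\lambda(\mathfrak n)}$.*

*Proof.* Since $n<p$, (F4) applies and $FS_n$ is semisimple. Regard the letters as integers. Some composition factor $L^F(\mathfrak n')$ of $M(\mathfrak n)$ contains $S^{\lambda(\mathfrak n)}$. By (F2), $\lambda(\mathfrak n)\trianglerighteq\lambda(\mathfrak n')$.

For $i\le j$, let $r_{ij}(\mathfrak n)$ count the segments of $\mathfrak n$ containing $[i,j]$. The word $w(\mathfrak n')$ is a shuffle of the segments of $\mathfrak n$; fix such a shuffle.

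Each segment of $\mathfrak n$ containing $[i,j]$ supplies an occurrence of $i$ and a weakly later occurrence of $j$. First letters weakly decrease along $w(\mathfrak n')$. Hence the segment of $\mathfrak n'$ containing this occurrence of $j$ starts at a letter $\le i$, and so contains $[i,j]$. Distinct occurrences of $j$ lie in distinct segments. Therefore $r_{ij}(\mathfrak n)\le r_{ij}(\mathfrak n')$.

On the other hand, dominance and convexity give
$$\sum_{i\le j}r_{ij}(\mathfrak n)=\sum_{\Delta\in\mathfrak n}\binom{|\Delta|+1}{2}\ \ge\ \sum_{\Delta\in\mathfrak n'}\binom{|\Delta|+1}{2}=\sum_{i\le j}r_{ij}(\mathfrak n').$$
So all the $r_{ij}$ agree. They determine the multisegment, whence $\mathfrak n'=\mathfrak n$. ∎

**Corollary 3.** *Every simple $L\in\mathcal C_t$ is a composition factor of some $M_t(\xi)$.*

*Proof.* Choose $k$ for $L=(L_\nu)$ as in Harman's theorem. Put $n'=\min(n,p-1)$. By our choices, $n-n'$ is bounded.

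Choose a simple submodule $L'\boxtimes c_1\boxtimes\dots\boxtimes c_{n-n'}$ of the restriction of $L_\nu$ to $\mathcal H_{n'}\otimes\mathcal H_1^{\otimes(n-n')}$. Then $L_\nu$ is a quotient of $L'\times c_1\times\dots\times c_{n-n'}$.

Over $S_{n'}$, the module $(F^n)^{\otimes k}$ is a sum of modules $M^{(n'-j,1^j)}$ with $j\le k$. So every Specht constituent of $L'$ has first row of length at least $n'-k$. By Lemma 2, $L'=L^F(\mathfrak n)$ for a multisegment having a segment of length at least $n'-k$.

Thus $L_\nu$ is a composition factor of a module induced from one segment together with other segments of bounded total length. The lengths of these other segments are constant for almost all $\nu$. The first letters of all the segments define complex numbers, and hence a label $\xi$. A composition series of $M_t(\xi)$ is finite, so one of its factors agrees with $L_\nu$ for almost all $\nu$. ∎

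## 4. Cutting the long segment

### 4.1. Windows

Fix a coset $\kappa\in\mathbb C/\mathbb Z$. A *window system* is a finite set of complex segments, called windows, lying in distinct cosets of $\mathbb Z$. We require a window in $\kappa$ and a window in $\kappa+t$. These are the same window if $t\in\mathbb Z$. Let $A$ be the last letter of the window in $\kappa$, and let $B$ be the first letter of the window in $\kappa+t$.

A label $\xi=(a,\mathfrak m)$ is *adapted* if $a\in\kappa$ and if $a$, $b$ and all letters of $\mathfrak m$ are interior letters of windows. Any finite set of labels with first coordinates in $\kappa$ is adapted to some window system. For an adapted label, put
$$\xi^\sharp=\mathfrak m+[a,A]+[B,b].$$
We call the two added segments the *rays*. The total length
$$m:=|\xi^\sharp|=A-B+t+1\tag{5}$$
is a positive integer independent of $\xi$. Each of $A$ and $B$ occurs exactly once in $\xi^\sharp$, so $\xi^\sharp$ determines $\xi$.

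**Lemma 4.** *Let $\xi=(a,\mathfrak m)$ be adapted, and let $\mathfrak n\le\xi^\sharp$. Exactly one of the following holds:*

* *$t\in\mathbb Z$ and $[B,A]$ is a segment of $\mathfrak n$;*
* *$\mathfrak n=\eta^\sharp$ for an adapted label $\eta=(a',\mathfrak m')$.*

*In the second case, if $\eta\ne\xi$, then $\lambda(\mathfrak m')[n]\triangleright\lambda(\mathfrak m)[n]$ for all large $n$.*

*Proof.* Consider one elementary operation on $\xi^\sharp$. If it involves both rays, it produces $[B,A]$. This is a whole window, so it is linked to no segment inside the windows and survives all further operations.

Any other operation leaves distinct segments $[a',A]$ and $[B,b']$. It creates no new first or last letters and preserves the content. By (5), the result is $\eta^\sharp$ for an adapted label $\eta$.

If the operation involves two segments of $\mathfrak m$, it replaces their lengths by a strictly more unequal pair with the same sum. If it involves one ray, it shortens a segment of $\mathfrak m$. In both cases $\lambda(\mathfrak m)[n]$ strictly increases in dominance order. Now iterate. ∎

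### 4.2. The pieces in characteristic $p$

Fix an adapted label $\xi$. All statements in this subsection hold for almost all $\nu$. The windows become disjoint paths in $F$, with no arrow joining two of them.

The long segment is the concatenation
$$\Lambda=[a,A]\cdot J\cdot[B,b],$$
where $J$ is the segment of length $n-m$ starting at $A+1$. By (5), it ends at $B-1$. It does not depend on $\xi$.

The letters of $J$ are distinct, because $n-m<p$. Indeed, $n<p$ if $t\notin\mathbb N$, while $n-m=p-(A-B+1)$ if $t\in\mathbb N$.

The first and last letters of $J$ lie outside all windows. So if $J$ meets a window, it runs through that whole window, together with the letters immediately before and after it. Consequently $J$ misses the window ending at $A$, since otherwise $A+1$ would occur twice in $J$. Likewise, it misses the window beginning at $B$.

Hence
$$\Lambda=[a,A]\cdot\Gamma_1\cdot W_1\cdot\Gamma_2\cdots W_{s-1}\cdot\Gamma_s\cdot[B,b].\tag{6}$$
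Here the $W_j$ are distinct windows in cosets other than $\kappa$ and $\kappa+t$. The $\Gamma_j$ are nonempty segments disjoint from all windows and from each other. There are finitely many possibilities for the list $(W_j)$, so it is constant for almost all $\nu$. Put $\mathfrak w=\sum_jW_j$, regarded as a complex multisegment.

Let $\alpha$ be the content of $\Lambda+\mathfrak m$. Take $C_0$ to be the set of its letters lying in windows, and $C_j$ to be the set of letters of $\Gamma_j$. The bridges are exactly the junctions between consecutive pieces of (6). Their ends occur once in $\alpha$, because $a$, $b$ and the letters of $\mathfrak m$ are interior to the windows. So (3) holds.

For $\mathfrak n\le\xi^\sharp$, define
$$G_\nu(\mathfrak n)=G\big(L(\mathfrak n+\mathfrak w)_\nu,\ \Gamma_1,\dots,\Gamma_s\big).$$
Here $L(\mathfrak n+\mathfrak w)$ is a complex simple module of **fixed rank**, so its components are simple. Each $\Gamma_j$ denotes the corresponding one-dimensional module.

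**Proposition 5.** *For every adapted label $\xi$, the sequence $G(\xi):=(G_\nu(\xi^\sharp))_\nu$ is a simple object of $\mathcal C_t$. Moreover:*

1. *$G(\xi)$ is a quotient of an induced object whose long segment comes first.*
2. *Distinct adapted labels give non-isomorphic objects.*
3. *In the Grothendieck group of $\mathcal C_t$,*
$$[M_t(\xi)]=\sum_{\eta\ \mathrm{adapted}}\mu(\xi^\sharp,\eta^\sharp)\,[G(\eta)].$$
4. *For a standard ordering, $M_t(\xi)$ has simple head $G(\xi)$.*

*Proof.* (1) Let $\underline\Delta$ consist of the single segment $[a,A]\cdot J$, followed by a standard ordering of $\mathfrak m+[B,b]$. Its concatenation is admissible.

Its pieces in $C_0$ are $[a,A],W_1,\dots,W_{s-1}$, followed by that standard ordering. A segment ending at the last letter of a window precedes no segment inside the windows. So $\underline\Delta^0$ is a standard ordering of $\xi^\sharp+\mathfrak w$.

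By (F5)(a), transfer in fixed rank, and Lemma 1(3), we have $\mathrm{Hom}(M(\underline\Delta),G_\nu(\xi^\sharp))\ne0$. Thus $G_\nu(\xi^\sharp)$ is nonzero, hence simple, and is a quotient of $M(\underline\Delta)$. All terms of $\underline\Delta$ except the first have fixed length. This proves (1), and shows that $G(\xi)$ is a simple object of $\mathcal C_t$.

(2) If $G(\xi)\cong G(\eta)$, their components have the same content, and hence the same cells. Lemma 1(2) gives $L(\xi^\sharp+\mathfrak w)\cong L(\eta^\sharp+\mathfrak w)$. Therefore $\xi=\eta$.

(3) A shuffle of $\Lambda$ with the segments of $\mathfrak m$ is the same as a shuffle of the pieces in (6) with those segments in which each piece finishes before the next begins. This last condition is admissibility. So $\operatorname{ch}M_t(\xi)_\nu$ is the admissible part of the shuffle product of
$$\operatorname{ch}M(\xi^\sharp+\mathfrak w)_\nu,\quad\Gamma_1,\ \dots,\ \Gamma_s.$$

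A window is not linked to any segment inside the windows. By (F5)(c), over $\mathbb C$ we have
$$[M(\xi^\sharp+\mathfrak w)]=\sum_{\mathfrak n\le\xi^\sharp}\mu(\xi^\sharp,\mathfrak n)\,[L(\mathfrak n+\mathfrak w)].$$
This identity is in fixed rank, so it holds for almost all components. Lemma 1(1) and (F1) now give
$$[M_t(\xi)_\nu]=\sum_{\mathfrak n\le\xi^\sharp}\mu(\xi^\sharp,\mathfrak n)\,[G_\nu(\mathfrak n)].$$

By Lemma 4, it remains to show that $G_\nu(\mathfrak n)=0$ when $[B,A]\in\mathfrak n$. Every weight of $G_\nu(\mathfrak n)$ is a shuffle of the $\Gamma_j$ and the segments of $\mathfrak n+\mathfrak w$. In such a word, $B$ occurs before $A$, and each $W_j$ and $\Gamma_j$ occurs in its own order. But admissibility, applied successively along (6), then forces $A$ to occur before $B$. So there are no weights.

(4) In a standard ordering of $\Lambda+\mathfrak m$, replace $\Lambda$ by
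$$[a,A],\ W_1,\dots,W_{s-1},\ [B,b].$$
We claim the resulting ordering $\underline\Delta^0$ of $\xi^\sharp+\mathfrak w$ is standard. The $W_j$ are linked to nothing, $[a,A]$ precedes nothing, and nothing precedes $[B,b]$. For $\Delta\in\mathfrak m$,
$$\Delta\prec[a,A]\iff a-1\in\Delta,\qquad [B,b]\prec\Delta\iff b+1\in\Delta.$$
These are the conditions defining $\Delta\prec\Lambda$ and $\Lambda\prec\Delta$, which proves the claim.

By (3), every simple quotient of $M_t(\xi)$ is some $G(\eta)$ with $\eta^\sharp\le\xi^\sharp$. For such $\eta$, Lemma 1(3), transfer and (F5)(a) give
$$\dim\mathrm{Hom}(M_t(\xi),G(\eta))=\dim\mathrm{Hom}\big(M(\underline\Delta^0),L(\eta^\sharp+\mathfrak w)\big)=\delta_{\xi\eta}.$$
So the head is $G(\xi)$. ∎

## 5. Proofs of Theorems A and B

**Identifying $L_t(\xi)$.** By (F2), $X_{\lambda(\mathfrak m)}$ occurs exactly once in $M_t(\xi)$. So $L_t(\xi)$ is well defined.

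Choose any window system to which $\xi$ is adapted, and let $\eta^\sharp<\xi^\sharp$. By Lemma 4 and (F2), $X_{\lambda(\mathfrak m)}$ does not occur in $M_t(\eta)$. Hence it does not occur in the composition factor $G(\eta)$ of $M_t(\eta)$. Proposition 5(3) therefore gives
$$L_t(\xi)=G(\xi).\tag{7}$$
In particular, $G(\xi)$ is independent of the windows.

**Theorem A(1).** Surjectivity follows from Corollary 3, Proposition 5(3) and (7).

For injectivity, suppose $L_t(a,\mathfrak m)\cong L_t(a',\mathfrak m')$. For almost all $\nu$, the two induced modules share a weight. Among its first $|\mathfrak m|+|\mathfrak m'|+1$ positions, some position is occupied by a letter of the long segment in both shuffles. Thus $a+i=a'+j$ in $F$ for some $0\le i,j\le|\mathfrak m|+|\mathfrak m'|$. There are finitely many such pairs, so $a-a'\in\mathbb Z$ in $\mathbb C$. Both labels are then adapted to one window system, and Proposition 5(2) shows that they are equal.

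**Theorem A(2) and A(3).** The assertions about quotients are Proposition 5(1) and 5(4).

A standard ordering exists exactly when $\prec$ has no cycle on $\Lambda+\mathfrak m$. There are no cycles among ordinary segments. Suppose there is a cycle
$$\Lambda\prec\Delta_1\prec\dots\prec\Delta_r\prec\Lambda.$$
The union of the $\Delta_i$ is a segment of length at most $|\mathfrak m|$ containing $b+1$ and $a-1$. So
$$(a-1)-(b+1)=|\mathfrak m|-1-t$$
is an integer not exceeding $|\mathfrak m|-1$. Hence $t\in\mathbb N$.

Conversely, if $t\in\mathbb N$, take $\mathfrak m$ to be the single segment $\Delta=[a-1,a+t-1]$. Then $b+1=a-1$, so $\Lambda\prec\Delta\prec\Lambda$.

**Theorem B(1).** By Proposition 5(3) and (7), every composition factor of $M_t(\xi)$ has a label with first coordinate in $a+\mathbb Z$. If $a'-a\in\mathbb Z$, choose a window system with the given $A$ and $B$ to which both labels are adapted. The formula is then Proposition 5(3).

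**Theorem B(2).** By Proposition 5(3) and (F5)(b), $M_t(\xi)$ is reducible exactly when $\eta^\sharp<\xi^\sharp$ for some adapted $\eta$. By the proof of Lemma 4, this happens exactly when $\xi^\sharp$ has a linked pair other than the pair of rays. A segment of $\mathfrak m$ is linked to $[a,A]$ exactly when it contains $a-1$. It is linked to $[B,b]$ exactly when it contains $b+1$. ∎

## 6. Proof of Theorem C

Now $t\notin\mathbb N$, so $n<p$ and $\mathcal D_t$ is semisimple. The argument follows the pattern of highest weight theory. It uses filtered ultraproducts, as [EKR] does for spherical Cherednik algebras.

### 6.1. Reduction to an algebra

Filter $\mathcal H_n$ by polynomial degree. By the PBW theorem, $\operatorname{gr}\mathcal H_n=F[x_1,\dots,x_n]\rtimes S_n$. For $X\in\mathcal D_t$, put
$$P(X)=\varinjlim_d\ \big(\mathcal H_n^{\le d}\otimes_{FS_n}X_\nu\big)_\nu\in\widehat{\mathcal C}_t.$$
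By PBW, the $d$-th term is the quotient of $\bigoplus_{j\le d}\mathfrak h^{\otimes j}\otimes X$ by the instances of the commutation relation in (1) of degree at most $d$. Consequently
$$\mathrm{Hom}_{\widehat{\mathcal C}_t}(P(X),M)=\mathrm{Hom}_{\operatorname{Ind}\mathcal D_t}(X,M).$$
So the objects $P(E_k)$ form a family of compact projective generators.

Let $S_{n-k}$ permute $\{k+1,\dots,n\}$, and let $e_k$ be its averaging idempotent. Then $E_k=(FS_ne_k)_\nu$, and
$$\mathcal A_k:=\mathrm{End}(P(E_k))^{\mathrm{op}}=\varinjlim_d\ \prod_{\mathcal U}e_k\mathcal H_n^{\le d}e_k.$$
The idempotent $e_{k-1}\in\mathcal A_k$ cuts out $P(E_{k-1})$. Let $I_k$ be the two-sided ideal it generates, and put $I_0=0$.

We use the standard correspondence for a compact projective object. The functor $\mathrm{Hom}(E_k,-)$ gives a bijection from the simple objects that it does not kill to the simple $\mathcal A_k$-modules. The integer $k$ is minimal for $L$ exactly when $I_k$ kills $\mathrm{Hom}(E_k,L)$.

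Define a homomorphism $\phi:Z\otimes\mathcal H_k\to\mathcal A_k$ by
$$\phi(h)=he_k\quad(h\in\mathcal H_k),\qquad \phi(u_j)=(x_{k+1}^j+\dots+x_n^j)\,e_k.$$
It is well defined because these power sums are central in $\mathcal H_k\otimes\mathcal H_{n-k}$. Give $u_j$ degree $j$.

**Proposition 6.** *The map $\phi$ induces an isomorphism $Z\otimes\mathcal H_k\cong\mathcal A_k/I_k$.*

This implies Theorem C. Indeed, $Z\otimes\mathcal H_k$ has countable dimension over $\mathbb C$, so its center acts by scalars on every simple module. Since $\mathcal H_k$ is finite over its center, the simple modules are exactly the $\theta\boxtimes L(\mathfrak m)$ with $|\mathfrak m|=k$.

### 6.2. Surjectivity

Fix $d$, and take $n\ge2k$ and $p>d$. The double cosets of $S_k\times S_{n-k}$ in $S_n$ have representatives
$$\tau_r=(1,\,k+1)\cdots(r,\,k+r),\qquad0\le r\le k.$$
Up to left and right multiplication by $S_k$, the degree $d$ part of $e_k(\operatorname{gr}\mathcal H_n)e_k$ is spanned by elements $e_kf\tau_re_k$, with $f$ a polynomial of degree $d$.

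Permutations of $\{k+r+1,\dots,n\}$ commute with $\tau_r$ and are absorbed by $e_k$. By averaging, we may assume that $f$ is symmetric in the corresponding variables. Then $f$ is a sum of products
$$g(x_1,\dots,x_k,u_1,\dots,u_d)\;g'(x_{k+1},\dots,x_{k+r}),$$
where $u_j$ stands for the power sum above. In the associated graded algebra,
$$e_k\,gg'\,\tau_re_k=g\cdot e_k\tau_re_k\cdot g'(x_1,\dots,x_r).$$

By induction on $d$, the space $e_k\mathcal H_n^{\le d}e_k$ is spanned by the elements $\phi(h)\,e_k\tau_re_k\,\phi(h')$, where $h,h'$ are PBW monomials of $Z\otimes\mathcal H_k$ of degree at most $d$. This is a finite list independent of $\nu$, so it also spans the ultraproduct. Thus $\mathcal A_k$ is generated by the image of $\phi$ and its degree zero part $\mathrm{End}(E_k)^{\mathrm{op}}$.

By Pieri's rule, the constituents of $E_k$ are the $X_\lambda$ with $|\lambda|\le k$. Those with $|\lambda|<k$ occur in $E_{k-1}$. The multiplicity spaces of those with $|\lambda|=k$ are the distinct simple $S_k$-modules. Hence $\mathbb CS_k$ surjects onto $\mathrm{End}(E_k)^{\mathrm{op}}/(e_{k-1})$. This proves surjectivity.

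### 6.3. Injectivity

Suppose $h\in Z\otimes\mathcal H_k$ has degree at most $d$ and $\phi(h)\in I_k$. For almost all $\nu$, its component $h_\nu$ kills $e_kV$ for every $\mathcal H_n$-module $V$ with $e_{k-1}V=0$. When $k=0$, there is no condition on $V$. We may assume $n\ge2k+d$.

Let $\mathrm{St}(c)$ be the one-dimensional $\mathcal H_2$-module of weight $(c,c-1)$, on which $s_1=-1$. For arbitrary $c_1,\dots,c_{n-k}\in F$, take
$$V=\mathrm{St}(c_1)\times\dots\times\mathrm{St}(c_k)\times c_{k+1}\times\dots\times c_{n-k}.$$
Over $S_n$, this is induced from the sign character of a Young subgroup with $n-k$ blocks. Any $n-k+1$ points include two points of one block. Hence $e_{k-1}V=0$ when $k\ge1$.

Consider the Mackey filtration [Kl, §3.5] of the restriction of $V$ to $\mathcal H_k\otimes\mathcal H_{n-k}$. A layer has $S_{n-k}$-invariants only if every $\mathrm{St}(c_i)$ contributes a letter to the first factor. There is exactly one such layer:
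$$(c_1\times\dots\times c_k)\ \boxtimes\ \big((c_1-1)\times\dots\times(c_k-1)\times c_{k+1}\times\dots\times c_{n-k}\big).$$
Its second factor is the regular representation over $S_{n-k}$. Thus $e_kV$ is the principal series $c_1\times\dots\times c_k$, with $u_j$ acting by
$$\sum_{i\le k}(c_i-1)^j+\sum_{i>k}c_i^j.$$

We have $n-2k\ge d$ and $p>d$, and $F$ is algebraically closed. By Newton's identities, for any $c_1,\dots,c_k$ we can choose the remaining $c_i$ to give $u_1,\dots,u_d$ arbitrary values.

Write $h_\nu=\sum_{\sigma\in S_k}\sigma f_\sigma(x_1,\dots,x_k,u_1,\dots,u_d)$, and apply it to the generator of the principal series. The $S_k$-translates of that generator are linearly independent. So every $f_\sigma$ vanishes on all of $F^{k+d}$. Therefore $h_\nu=0$ for almost all $\nu$, and $h=0$.

This proves Proposition 6 and Theorem C. ∎

## References

[BK] J. Brundan, A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009); arXiv:0808.2032.

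[CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.

[CO] J. Comes, V. Ostrik, *On Deligne's category $\mathrm{Rep}^{ab}(S_d)$*, Algebra Number Theory 8 (2014).

[D] P. Deligne, *La catégorie des représentations du groupe symétrique $S_t$, lorsque $t$ n'est pas un entier naturel*, in Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., 2007.

[E] P. Etingof, *Representation theory in complex rank, I*, Transform. Groups 19 (2014); arXiv:1401.6321.

[EKR] P. Etingof, D. Kalinov, E. Rains, *New realizations of deformed double current algebras and Deligne categories*, arXiv:2005.13604.

[H] N. Harman, *Deligne categories as limits in rank and characteristic*, arXiv:1601.03426.

[J] G. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Math. 682, Springer, 1978.

[Ka] D. Kalinov, *Finite-dimensional representations of Yangians in complex rank*, IMRN (2020); arXiv:1805.11639.

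[KL] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).

[Kl] A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge Univ. Press, 2005.

[KR] A. Kleshchev, A. Ram, *Representations of Khovanov–Lauda–Rouquier algebras and combinatorics of Lyndon words*, Math. Ann. 349 (2011); arXiv:0909.1984.

[Lu] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989).

[M] A. Mathew, *Categories parametrized by schemes and representation theory in complex rank*, arXiv:1006.1381.

[Mk] R. Maksimau, *Categorical representations and KLR algebras*, arXiv:1901.11026.

[Ro] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.

[S] T. Suzuki, *Rogawski's conjecture on the Jantzen filtration for the degenerate affine Hecke algebra of type A*, Represent. Theory 2 (1998); arXiv:math/9805035.

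[Z] A. Zelevinsky, *Induced representations of reductive $p$-adic groups II*, Ann. Sci. École Norm. Sup. 13 (1980).
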